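\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\def\co{\colon\thinspace}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oW}{\overline{W}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\wQ}{\widetilde{Q}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\begin{document}

\title[Contact structures on products by linear perturbation]{Contact
structures on product $5$-manifolds\\by linear perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Geiges and Stipsicz, a closed, oriented $5$-manifold is
contact whenever it is a product of two manifolds of lower dimension.
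We give a short proof that needs neither a decomposition theorem for
$4$-manifolds nor an $h$-principle for overtwisted contact structures.
On $V^4\times S^1$, a $1$-form pulled back from $V$ is perturbed by a solution
of a linear inequality. This yields a contact form with singularities along
finitely many solid tori, and these are removed with the help of the branched
double cover of a disc.
\end{abstract}

\maketitle

\section{Introduction}
The contact condition is non-linear, so contact forms cannot in general be
assembled by adding up local solutions. On open manifolds this obstacle was
overcome by Gromov~\cite{grom69} in 1969. On closed manifolds it persisted for
much longer, even for Cartesian products. Lutz~\cite{lutz79} found a contact
structure on the $5$-torus, Geiges~\cite{geig97} on the products
$M^3\times\Sigma^2$, and Bourgeois~\cite{bour02} on all odd-dimensional tori.
Geiges and Stipsicz \cite[Corollary~2]{gest10} then settled the case of all
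closed, oriented $5$-dimensional products. It is this theorem that we reprove
here.

The essential case is $V^4\times S^1$. In~\cite{gest10} the contact form is
obtained, by a brief computation, from a splitting of $V$ into two exact
symplectic fillings of one contact $3$-manifold. The weight of that proof rests
on Baykur's theorem~\cite{bayk06} that such a splitting exists, and hence on
Lefschetz fibrations, the Giroux correspondence, and Eliashberg's
classification~\cite{elia89} of overtwisted contact structures.

By now the result also follows from more general ones. Casals, Pancholi and
Presas~\cite{cpp15} showed that all almost contact $5$-manifolds are contact,
using approximately holomorphic pencils and~\cite{elia89}; for an approach via
open books see~\cite{etny12}. Borman, Eliashberg and Murphy~\cite{bem15}
established an $h$-principle in all dimensions. Breen~\cite{bree23} derived
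splittings like Baykur's from convex hypersurface theory~\cite{bchh19,elpa22}.
Each of these routes is long, and we use none of them.

In Section~\ref{section:circle} we pull back a suitable $1$-form from $V$ to
$V\times S^1$. For small perturbations of this form the contact condition
reduces to a {\em linear\/} inequality, so local solutions can be added after
all. The price is that they are singular along solid tori. A single extension
result (Proposition~\ref{prop:extend}) disposes of the singularities. This
gives the contact form on $V\times S^1$ (Theorem~\ref{thm:circle}) and the
theorem of Geiges and Stipsicz (Corollary~\ref{cor:five}). The idea of
perturbing to first order is familiar from the theory of
confoliations~\cite{elth98,alwu00}, and that of concentrating the defect in
standard holes from~\cite{elia89,bem15}.

Section~\ref{section:branch} recalls how a contact form is repaired along a
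branch locus. This takes care of $M^3\times\Sigma^2$ as in~\cite{geig97}, and it
prepares for Section~\ref{section:extend}, where
Proposition~\ref{prop:extend} is proved by a $2$-dimensional argument.
The closest precursor of that argument is the work of Etnyre and
Pancholi~\cite{etpa11} on generalised Lutz twists.

We quote only the following classical facts.
\begin{itemize}
\item[(A)] An open manifold with an almost contact structure admits a contact
form; see \cite{grom69} or \cite[10.3.2]{elmi02}.
\item[(B)] An oriented $5$-manifold with $W_3=0$ has an almost contact structure
\cite[Proposition~8.1.1]{geig08}, and $W_3(V)=0$ for each closed, oriented
$4$-manifold~$V$~\cite{hiho58}. Here $W_3$ is the third integral
Stiefel--Whitney class.
\item[(C)] Every point of a contact $3$-manifold lies on a transverse knot, by
Darboux's theorem. A transverse knot is the core of a solid torus on which the
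contact form is a positive multiple of $dz+r^2\, d\varphi$
\cite[Example~2.5.16]{geig08}.
\item[(D)] A closed, oriented $3$-manifold is parallelisable, and each
cooriented plane field on it is homotopic to a contact structure
(Lutz--Martinet, see \cite[Theorem~4.3.1]{geig08}).
\end{itemize}
Fact (D) is needed only for $M^3\times\Sigma^2$.

Finally, some conventions. All angular coordinates take values in
$S^1=\R /2\pi\Z$. By polar coordinates $(u,\varphi )$ or $(t,\psi )$ on a disc we
mean the {\em square\/} of the radius and the angle. Thus $u\, d\varphi$ is smooth
on the whole disc, and $du\wedge d\varphi$ is an area form. Subscripts
$u,t,x,y$ denote partial derivatives.

\section{Contact forms on $V\times S^1$}
\label{section:circle}

\begin{thm}
\label{thm:circle}
Let $V$ be a closed, oriented $4$-manifold with a $1$-form $\beta$ such that
$\beta\wedge d\beta$ and $(d\beta )^2$ have no common zero. Then there is a
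contact form on $V\times S^1$.
\end{thm}

The singularities that arise in the proof are covered by the following
proposition, which will be established in Section~\ref{section:extend}.
Consider $N=S^1\times D^2\times D^2$ with coordinates $z$, $(u,\varphi )$,
$(t,\psi )$, where $(u,t)$ ranges over a rectangle $Q=[0,u_0]\times [0,t_0]$.

\begin{prop}
\label{prop:extend}
Let $v\co Q\rightarrow\R$ be a smooth function with $v_t>0$, and with $v(u,0)=0$
for $u$ near~$u_0$. Then there is a contact form on $N$ that coincides
near $\partial N$ with
\[ dz+u\, d\varphi +v(u,t)\, d\psi .\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Let $\Omega$ be a volume form on~$V$, and orient $V\times S^1$ by
$\Omega\wedge d\theta$. We regard $\beta$ as a form on $V\times S^1$. Since
$\beta\wedge (d\beta )^2=0$ for dimensional reasons, any $1$-form $\gamma$
satisfies
\begin{equation}
\label{eqn:linear}
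(\beta +\varepsilon\gamma )\wedge (d\beta +\varepsilon\, d\gamma )^2=
\varepsilon\Lambda (\gamma )+O(\varepsilon^2),
\end{equation}
where $\Lambda$ is the linear operator
\[ \Lambda (\gamma ):=\gamma\wedge (d\beta )^2+
2\beta\wedge d\beta\wedge d\gamma .\]
Our aim is to achieve $\Lambda (\gamma )>0$.

Define $f$ by $(d\beta )^2=f\Omega$. At the zeros of $\beta\wedge d\beta$ we have
$\Lambda (f\, d\theta )=f^2\,\Omega\wedge d\theta >0$. So $f\, d\theta$ solves our
problem outside the compact set
\[ K:=\{\Lambda (f\, d\theta )\leq 0\}\subset V\times S^1,\]
and on $K$ we have $\beta\wedge d\beta\neq 0$.

\vspace{1mm}

(i) {\em Local solutions.}
Let $(x,\theta_0)\in K$. Define a vector field $Y$ on $V$ by
$i_Y\Omega =\beta\wedge d\beta$. It is non-zero near~$x$, and
\[ 0=i_Y(\beta\wedge d\beta )=\beta (Y)\, d\beta -\beta\wedge i_Yd\beta .\]
Taking the wedge product with $\beta$ we find $\beta (Y)=0$ near~$x$, and then
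$\beta\wedge\mathcal{L}_Y\beta =0$. So the flow of $Y$ is tangent to $\ker\beta$
and preserves it. On a small $3$-disc through $x$ transverse to~$Y$, the form
$\beta$ is contact. Apply (C) in this disc and let the resulting solid torus flow
along~$Y$. After rescaling the flow parameter~$s$, we obtain an embedded copy
of $T\times [-1,1]$ in~$V$, where $T=S^1\times D^2=\{ u\leq 3a\}$ for some $a>0$,
on which
\[ \beta =g\alpha_0,\qquad g>0,\qquad \alpha_0:=dz+u\, d\varphi .\]
The point $x$ lies on $\{ u=s=0\}$, and we choose the sign of $s$ such that
$\alpha_0\wedge d\alpha_0\wedge ds>0$.

Given $\theta_*\in S^1$, let $(t,\psi )$ be polar coordinates on the unit disc
$D$ in the $(s,\theta )$-plane with centre $(0,\theta_*)$. For a $1$-form $\mu$ on
$T\times D\subset V\times S^1$, define the function $\kappa (\mu )$ by
requiring that $d\mu$ restrict to $\kappa (\mu )\, dt\wedge d\psi$ on each disc
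$\{ *\}\times D$. Multiplying a $1$-form $\alpha$ by $g$ multiplies
$\alpha\wedge (d\alpha )^2$ by~$g^3$, and $(d\alpha_0)^2=0$. Hence
\[ \Lambda (g\mu )=2g^3\,\alpha_0\wedge d\alpha_0\wedge d\mu =
2g^3\kappa (\mu )\,\alpha_0\wedge d\alpha_0\wedge dt\wedge d\psi ,\]
so $\Lambda (g\mu )$ has the same sign as $\kappa (\mu )$.

Choose a smooth function $\rho (u)$ that is positive for $u<a$ and zero for
$u\geq a$, and a smooth function $h(t)$ with $h'>0$ for $t<1/2$ and $h=0$ for
$t\geq 1/2$. The form
\[ \sigma :=g\,\rho (u)h(t)\, d\psi ,\]
extended by zero, is smooth on $V\times S^1$ except along the solid torus
$C:=\{ u\leq a,\, t=0\}$. Since $\kappa (\rho h\, d\psi )=\rho h'$, we have
$\Lambda (\sigma )\geq 0$, with strict inequality on the open set
\[ P:=\{ u<a,\; 0<t<1/2\} .\]
For $\theta_*=\theta_0-1/2$ this set contains $(x,\theta_0)$.

\vspace{1mm}

(ii) {\em Summation.}
Cover $K$ by finitely many such sets $P_1,\ldots ,P_n$, and index the
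corresponding data in the same way. The sets $P_j$ still cover $K$ after small
translations in the $\theta$-direction. We may therefore assume that the solid
tori $T_j\equiv T_j\times\{ 0\}\subset T_j\times D_j$ lie in distinct slices
$V\times\{\theta\}$. In particular, they are disjoint.

Choose compact sets $K_j\subset P_j$ that cover~$K$, and $R>0$ so large that
$\Lambda (f\, d\theta +R\sigma_j)>0$ on $K_j$ for each~$j$. As all the
$\Lambda (\sigma_j)$ are non-negative, the form
\[ \gamma :=f\, d\theta +R(\sigma_1+\cdots +\sigma_n)\]
satisfies $\Lambda (\gamma )>0$ on the complement of $C_1\cup\ldots\cup C_n$.
Moreover, $\gamma -R\sigma_j$ is smooth near~$T_j$. Since $K_j$ does not
meet~$T_j$, the same reasoning gives $\Lambda (\gamma -R\sigma_j)>0$ along~$T_j$.

\vspace{1mm}

(iii) {\em Normal form near the singularities.}
We now modify $\gamma$ in disjoint sets of the form $T_j\times\{ t\leq 2t_0\}$,
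and we drop the index~$j$. For $t_0$ small, on such a set we have
$\gamma -R\sigma =g\mu$, with $\mu$ smooth and $\kappa (\mu )\geq c$ for some
constant $c>0$. Put
\[ G:=\int_0^t\kappa (\mu )\, dt\geq ct,\]
where we integrate along the radii of~$D$. The function $G/t$ is smooth, hence so
is $G\, d\psi$, and $\mu -G\, d\psi$ is closed on each disc. By the Poincar\'e
lemma with parameters,
\[ \mu =G\, d\psi +d\ell +\nu \]
for a function $\ell$ and a $1$-form $\nu$ that restricts to zero on each disc.

Let $\chi (u,t)\in [0,1]$ be a cut-off function with $\chi_t\leq 0$, equal to $1$
near $N:=\{ u\leq 2a,\, t\leq t_0\}$, and equal to $0$ near $\{ u=3a\}$ and near
$\{ t=2t_0\}$. Replace $\mu$ by
\[ \mu':=\mu -d(\chi\ell )-\chi\nu -\chi\cdot (G-ct)\, d\psi .\]
Then $\mu'=ct\, d\psi$ near~$N$, and
\[ \kappa (\mu')=(1-\chi )\kappa (\mu )+\chi c-\chi_t\cdot (G-ct)\geq c.\]
So the new $\gamma$ still satisfies $\Lambda (\gamma )>0$ away from the~$C_j$.

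\vspace{1mm}

(iv) {\em Conclusion.}
The complement of $\bigcup_j\Int (N_j)$ is compact and disjoint from the~$C_j$.
By~(\ref{eqn:linear}), the form $\beta +\varepsilon\gamma$ is contact on this
complement for small $\varepsilon >0$. On each $N\setminus C$ it equals
\[ g\cdot (dz+u\, d\varphi +v\, d\psi )\;\;\;\mbox{\rm with}\;\;\;
v(u,t)=\varepsilon\bigl( ct+R\rho (u)h(t)\bigr) .\]
Here $v_t>0$, and $v(u,0)=0$ for $u\geq a$. Proposition~\ref{prop:extend}, with
$u_0=2a$, extends the contact form over~$N$.
\end{proof}

\begin{cor}[Geiges--Stipsicz]
\label{cor:five}
If a closed, oriented $5$-manifold is a product of two manifolds of lower
dimension, then it carries a cooriented contact structure inducing the given
orientation.
\end{cor}

\begin{proof}
Both factors are closed and orientable, and we may take them to be connected.
Circles and closed, orientable surfaces have orientation-reversing
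diffeomorphisms, so it suffices to find any contact form. For
$M^3\times\Sigma^2$ see Proposition~\ref{prop:surface} below.

In the case $V^4\times S^1$, facts (A) and (B) provide a contact form $\alpha$ on
the open manifold $V\times\R$. Let $\beta$ be its pull-back to $V\times\{ 0\}$,
and $r$ the $\R$-coordinate. The form
$i_{\partial_r}(\alpha\wedge (d\alpha )^2)$ pulls back to the volume form
\[ \alpha (\partial_r)\, (d\beta )^2+
2\, (i_{\partial_r}d\alpha )|_{TV}\wedge\beta\wedge d\beta \]
on~$V$. So $\beta\wedge d\beta$ and $(d\beta )^2$ have no common zero, and
Theorem~\ref{thm:circle} applies.
\end{proof}

\begin{rem}
In our terms, Baykur's splitting serves to produce a pair $(\beta ,f)$ for which
$\Lambda (f\, d\theta )>0$ everywhere. For comparison, here is a version of the
computation behind \cite[Theorem~1]{gest10}, which is valid in any
dimension~$2n$. Let $V=W_1\cup_M\oW_2$, where the $(W_i,d\lambda_i)$ are exact
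symplectic fillings of the same contact manifold~$M$. After attaching pieces of
the symplectisation we have $\lambda_i=\e^s\lambda$, $s\leq 0$, on collars of~$M$,
with one contact form $\lambda$ for both~$i$. Glue the collars using the coordinate
$r$ with $s=-r^2$, where $r\leq 0$ on $W_1$ and $r\geq 0$ on~$W_2$. Then the
$\lambda_i$ fit together to a smooth form~$\beta$. Let $f$ be $1$ on $W_1$ and $-1$
on $W_2$ outside the collars, and in between a non-increasing odd function of $r$
with $f'(0)<0$. For $\alpha =\beta +f\, d\theta$, the form
$\alpha\wedge (d\alpha )^n$ equals $\pm (d\lambda_i)^n\wedge d\theta$ outside the
collars, and
\[ -n\,\e^{-nr^2}(2rf+f')\, dr\wedge\lambda\wedge (d\lambda )^{n-1}\wedge
d\theta \]
on them. So $\alpha$ is a contact form on $V\times S^1$. Admitting the singular
forms $\sigma_j$ is what frees us from having to find the splitting.
\end{rem}

\section{Branch points and products with surfaces}
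\label{section:branch}
Let $M$ be a closed, connected $3$-manifold, and $\eta =\eta (\zeta )$ a smooth
family of $1$-forms on~$M$, parametrised by $\zeta =x+iy$ in a disc $D\subset\C$
centred at~$0$. Such a family may be read as a single $1$-form $\alpha$ on
$M\times D$. From $d\alpha =d_M\eta +dx\wedge\eta_x+dy\wedge\eta_y$ we obtain
\begin{equation}
\label{eqn:family}
\alpha\wedge (d\alpha )^2=-2\,\eta\wedge\eta_x\wedge\eta_y\wedge dx\wedge dy.
\end{equation}

The next lemma is the usual perturbation from the construction of contact
branched covers~\cite{gonz87,geig97}.

\begin{lem}
\label{lem:branch}
Suppose that $\alpha$ is a contact form on $M\times (D\setminus\{ 0\} )$, and that
$\eta (0)$ is a contact form on~$M$. Then $\alpha$ can be turned into a contact
form on $M\times D$ by a modification with compact support in
$M\times\Int (D)$.
\end{lem}

\begin{proof}
Orient $M\times D$ such that $\alpha\wedge (d\alpha )^2\geq 0$. Let
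$\chi (\zeta )$ be a function with compact support in $\Int (D)$, equal to $1$
near~$0$, and set $\alpha_{\varepsilon}:=\alpha\pm\varepsilon\chi x\, dy$. Along
$M\times\{ 0\}$, the coefficient of $\varepsilon$ in
$\alpha_{\varepsilon}\wedge (d\alpha_{\varepsilon})^2$ is
\[ \pm 2\,\eta (0)\wedge d\eta (0)\wedge dx\wedge dy.\]
For one choice of sign, this coefficient is positive on a compact neighbourhood
of $M\times\{ 0\}$. On the remaining part of the support of~$\chi$, the term
$\alpha\wedge (d\alpha )^2$ has a positive lower bound. So
$\alpha_{\varepsilon}$ is a contact form for small $\varepsilon >0$.
\end{proof}

To keep the proof of Corollary~\ref{cor:five} complete, we include the argument
of~\cite{geig97} in this language.

\begin{prop}[Geiges]
\label{prop:surface}
If $M^3$ and $\Sigma^2$ are closed, connected and orientable, then there is a
contact form on $M\times\Sigma$.
\end{prop}

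\begin{proof}
By (D) there is a contact form $\eta^1$ on $M$ whose kernel is a trivial bundle.
Complete it to a coframe $\eta^1,\eta^2,\eta^3$. Choose a branched covering
$m=(m_1,m_2,m_3)\co\Sigma\rightarrow S^2\subset\R^3$, with all its branch values
so close to $(1,0,0)$ that $\eta :=\sum m_i\eta^i$ is a contact form on $M$ at
each branch point. Since
\[ \eta\wedge\eta_x\wedge\eta_y=
\det (m,m_x,m_y)\,\eta^1\wedge\eta^2\wedge\eta^3,\]
formula~(\ref{eqn:family}) shows that this family defines a contact form on
$M\times\Sigma$ away from the branch points. Apply Lemma~\ref{lem:branch} at each
of them.
\end{proof}

\section{The extension over $S^1\times D^2\times D^2$}
\label{section:extend}
We first translate Proposition~\ref{prop:extend} into a question about maps from
the rectangle $Q$ to the $2$-sphere. We refer to $\{ t=0\}$, $\{ u=u_0\}$,
$\{ t=t_0\}$ and $\{ u=0\}$ as the bottom, right, top and left side of~$Q$.
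The boundary of $N$ lies over the right and the top side.

Let $m=(m_1,m_2,m_3)\co Q\rightarrow S^2$ be a smooth map with
\begin{equation}
\label{eqn:sides}
m_2=0\;\;\mbox{\rm on the left side},\qquad
m_3=0\;\;\mbox{\rm on the bottom side}.
\end{equation}
Then $m_2/u$ and $m_3/t$ are smooth, so
\[ \alpha_m:=m_1\, dz+m_2\, d\varphi +m_3\, d\psi \]
is a smooth form on~$N$. Formula~(\ref{eqn:family}), with $M=T^3$, gives
\[ \alpha_m\wedge (d\alpha_m)^2=
2\det (m,m_u,m_t)\, dz\wedge du\wedge d\varphi\wedge dt\wedge d\psi \]
over the interior of~$Q$, and by continuity on all of~$N$. Thus $\alpha_m$ is a
contact form precisely over the points where $m$ is an immersion.

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Let $H$ be the closed hemisphere $\{ m_2\geq 0\}\subset S^2$. We identify the
half-plane $\{ (u,v)\co u\geq 0\}$ with $H\cap\{ m_1>0\}$ by sending $(u,v)$ to the
unit vector in the direction of $(1,u,v)$. Up to a positive factor, the form in
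the proposition corresponds to the orientation-preserving embedding
\[ m^0\co Q\longrightarrow H,\qquad m^0(u,t)=(u,v(u,t)).\]
Its only defect is that the bottom side need not be mapped to the $u$-axis, as
required by~(\ref{eqn:sides}). We shall trade this defect for a branch point.

\vspace{1mm}

(i) {\em The map $m$.}
Choose a point $p=(u_1,v_1)$ with {\em rational\/} coordinates such that
\[ 0<u_1<u_0,\qquad v(u,0)=0\;\;\mbox{\rm for}\;\; u\geq u_1,\qquad
0<v_1<v(u_1,t_0).\]
Let $\Gamma$ be the path that runs along the $u$-axis from $(0,0)$ to $(u_0,0)$,
then vertically up to $(u_0,v(u_0,t_0))$, and then back to $\{ u=0\}$ along the
graph of $v(\,\cdot\, ,t_0)$. Its second and third piece are the images under
$m^0$ of the right and the top side of~$Q$.

The double points of $\Gamma$ are the points $(u,0)$ with $v(u,t_0)=0$, and they
all have $u<u_1$. Between its two passages through such a point, $\Gamma$ crosses
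the line $\{ u=u_1\}$ exactly twice, once below $p$ and once above. So this loop
winds once around~$p$.

Now let $\pi\co\wH\rightarrow H$ be the double cover branched at~$p$; this is
again a closed disc. In a lift $\widetilde{\Gamma}$ of~$\Gamma$, the two passages
through any double point lie on different sheets. Hence $\widetilde{\Gamma}$ is an
{\em embedded\/} arc. It turns left at its two corners, and it meets $\partial\wH$
only in its end points, where it is transverse to the boundary. The part $\wQ$ of
$\wH$ to the left of $\widetilde{\Gamma}$ is therefore a disc with four convex
corners. Its sides are the three pieces of $\widetilde{\Gamma}$ and an arc
in~$\partial\wH$.

On a thin neighbourhood of the union of the right and the top side of~$Q$, the map
$m^0$ lifts to an orientation-preserving diffeomorphism onto a neighbourhood of
the two corresponding sides in~$\wQ$. Notice that this lift does send the adjacent
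end of the bottom side into $\widetilde{\Gamma}$, because $v(u,0)=0$ there, and the
adjacent end of the left side into~$\partial\wH$. After shrinking the
neighbourhood, extend the lift first to a collar of the whole boundary and then to
a diffeomorphism of quadrilaterals $\Phi\co Q\rightarrow\wQ$. (This is possible by
the uniqueness of collars, and since an orientation-preserving diffeomorphism of
the circle is isotopic to the identity.)

The map $m:=\pi\circ\Phi$ satisfies~(\ref{eqn:sides}) and agrees with $m^0$ near
the right and the top side. It is an immersion except at the interior point
$q\in Q$, if any, that is mapped to~$p$. Multiply $\alpha_m$ by a positive function
equal to $1/m_1$ near $q$ and near those two sides. The resulting form $\alpha$ on
$N$ is the prescribed one near~$\partial N$, and it is contact outside the
$3$-torus over~$q$.

\vspace{1mm}

(ii) {\em The branch point.}
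In a suitable complex coordinate $\zeta =x+iy$ on a small disc $D$ around~$q$, we
have $m(\zeta )=u_1+iv_1+\zeta^2$. Put $w:=z+u_1\varphi +v_1\psi$. The form $dw$ is
well defined on~$T^3$, and on $T^3\times D$ the form $\alpha$ is given by the
family
\[ \eta =dw+(\operatorname{Re}F)\, d\varphi +(\operatorname{Im}F)\, d\psi ,
\qquad F=\zeta^2.\]
Let $k>0$ be a common denominator of $u_1$ and~$v_1$, so that $\e^{ikw}$ is a
well-defined function on~$T^3$. With $\chi$ as in the proof of
Lemma~\ref{lem:branch} and $\delta >0$, replace $F$ by
\[ F=\zeta^2+\delta\chi (\zeta )\,\e^{ikw}.\]
Then
\[ \eta\wedge\eta_x\wedge\eta_y=J\, dw\wedge d\varphi\wedge d\psi ,\]
where $J$ is the Jacobian determinant of $F$ with respect to $(x,y)$. Outside the
support of $d\chi$ we have $J=4|\zeta |^2$. That support is compact and does not
contain~$0$, so $J$ is positive on it for $\delta$ small.
By~(\ref{eqn:family}), the modified form is still contact for $\zeta\neq 0$.
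At $\zeta =0$ we now have
\[ \eta (0)=dw+\delta\bigl(\cos (kw)\, d\varphi +\sin (kw)\, d\psi\bigr) ,\]
and hence
\[ \eta (0)\wedge d\eta (0)=-k\delta^2\, dz\wedge d\varphi\wedge d\psi\neq 0.\]
Lemma~\ref{lem:branch} yields the desired contact form on~$N$.
\end{proof}

\begin{rems}
(1) The germ along $\partial N$ in Proposition~\ref{prop:extend} is that of a
circle model in the sense of \cite[Section~2.3]{bem15}, with a solid torus in
place of a star-shaped ball. In~\cite{bem15} such holes are filled with the help
of overtwisted discs. Over a solid torus the germ is $T^3$-invariant, which is
why the filling can be written down directly.

(2) Cutting and pasting in a branched cover of a plane of torus-invariant forms is
an idea of Etnyre and Pancholi~\cite{etpa11}, and the perturbation in~(ii) is of
the kind used by Lutz~\cite{lutz79} and Bourgeois~\cite{bour02}. The delicate
point in~\cite{etpa11} is to make the branch locus a contact submanifold,
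cf.\ the erratum to that paper. In dimension~$5$ this is achieved by the
rational choice of~$p$.
\end{rems}

\begin{thebibliography}{99}
%
\bibitem{alwu00}
{\sc S. J. Altschuler and L. F. Wu},
On deforming confoliations,
{\it J. Differential Geom.}
{\bf 54} (2000), 75--97.
%
\bibitem{bayk06}
{\sc R. \.{I}. Baykur},
K\"ahler decomposition of $4$-manifolds,
{\it Algebr. Geom. Topol.}
{\bf 6} (2006), 1239--1265.
%
\bibitem{bem15}
{\sc M. S. Borman, Ya. Eliashberg and E. Murphy},
Existence and classification of overtwisted contact structures in all dimensions,
{\it Acta Math.}
{\bf 215} (2015), 281--361.
%
\bibitem{bour02}
{\sc F. Bourgeois},
Odd dimensional tori are contact manifolds,
{\it Int. Math. Res. Not.}
{\bf 2002}, no.~30, 1571--1574.
%
\bibitem{bree23}
{\sc J. Breen},
Folded symplectic forms in contact topology,
{\tt arXiv:2311.16058}.
%
\bibitem{bchh19}
{\sc J. Breen, A. Christian, K. Honda and Y. Huang},
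Convex hypersurface theory in contact topology,
{\tt arXiv:1907.06025}.
%
\bibitem{cpp15}
{\sc R. Casals, D. M. Pancholi and F. Presas},
Almost contact $5$-manifolds are contact,
{\it Ann. of Math. (2)\/}
{\bf 182} (2015), 429--490.
%
\bibitem{elia89}
{\sc Ya. Eliashberg},
Classification of overtwisted contact structures on $3$-manifolds,
{\it Invent. Math.}
{\bf 98} (1989), 623--637.
%
\bibitem{elmi02}
{\sc Ya. Eliashberg and N. Mishachev},
{\it Introduction to the $h$-Principle},
Grad. Stud. Math. {\bf 48},
American Mathematical Society, Providence, RI (2002).
%
\bibitem{elpa22}
{\sc Ya. Eliashberg and D. M. Pancholi},
Honda--Huang's work on contact convexity revisited,
{\tt arXiv:2207.07185}.
%
\bibitem{elth98}
{\sc Ya. Eliashberg and W. P. Thurston},
{\it Confoliations},
Univ. Lecture Ser. {\bf 13},
American Mathematical Society, Providence, RI (1998).
%
\bibitem{etny12}
{\sc J. B. Etnyre},
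Contact structures on $5$-manifolds,
{\tt arXiv:1210.5208}.
%
\bibitem{etpa11}
{\sc J. B. Etnyre and D. M. Pancholi},
On generalizing Lutz twists,
{\it J. Lond. Math. Soc. (2)\/}
{\bf 84} (2011), 670--688;
with erratum appended: {\tt arXiv:0903.0295}.
%
\bibitem{geig97}
{\sc H. Geiges},
Constructions of contact manifolds,
{\it Math. Proc. Cambridge Philos. Soc.}
{\bf 121} (1997), 455--464.
%
\bibitem{geig08}
{\sc H. Geiges},
{\it An Introduction to Contact Topology},
Cambridge Stud. Adv. Math. {\bf 109},
Cambridge University Press, Cambridge (2008).
%
\bibitem{gest10}
{\sc H. Geiges and A. I. Stipsicz},
Contact structures on product five-manifolds and fibre sums along circles,
{\it Math. Ann.}
{\bf 348} (2010), 195--210;
{\tt arXiv:0906.5242}.
%
\bibitem{gonz87}
{\sc J. Gonzalo},
Branched covers and contact structures,
{\it Proc. Amer. Math. Soc.}
{\bf 101} (1987), 347--352.
%
\bibitem{grom69}
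{\sc M. Gromov},
Stable mappings of foliations into manifolds,
{\it Izv. Akad. Nauk SSSR Ser. Mat.}
{\bf 33} (1969), 707--734.
%
\bibitem{hiho58}
{\sc F. Hirzebruch and H. Hopf},
Felder von Fl\"achenelementen in $4$-dimensionalen Mannigfaltigkeiten,
{\it Math. Ann.}
{\bf 136} (1958), 156--172.
%
\bibitem{lutz79}
{\sc R. Lutz},
Sur la g\'eom\'etrie des structures de contact invariantes,
{\it Ann. Inst. Fourier (Grenoble)\/}
{\bf 29} (1979), no.~1, 283--306.
\end{thebibliography}
\end{document}
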